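\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hyp}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Qstn}[Thm]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
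\setlist{leftmargin=*}

\begin{document}

\title{A $G_2$ moduli space with at least ten components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a closed $2$-connected $7$-manifold whose moduli space of
holonomy $G_2$ metrics has at least ten connected components. The best
previous lower bound for any manifold was three.

The metrics come from twisted and extra-twisted connected sums, and they are
distinguished by the invariant $\bar\nu$ of Crowley, Goette and Nordstr\"om.
Four of them are built using an automorphism of order three. To identify the
underlying manifolds, we compute the integral cohomology and the Pontrjagin
class for a class of extra-twisted connected sums with automorphisms of any
order. We also prove that $\bar\nu$ is preserved along paths of tamed
$G_2$-structures, so the ten metrics remain distinct under this much larger
class of deformations.
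\end{abstract}

\maketitle

A closed $7$-manifold can carry holonomy $G_2$ metrics that are not
deformations of one another. This was proved by Crowley, Goette and
Nordstr\"om \cite{CGN}, who defined a deformation invariant $\bar\nu\in\Z$ and
evaluated it on extra-twisted connected sums. Their theorem suggests two
questions.
\begin{enumerate}
\item\label{Q1} How many components can the moduli space of holonomy $G_2$
metrics on one manifold have?
\item\label{Q2} Can these components be joined if the paths are allowed to
have some torsion?
\end{enumerate}
Moduli spaces are always taken modulo all diffeomorphisms, including those
that reverse the orientation.

For Question \ref{Q1}, the examples in \cite[Theorems 4 and 5]{CGN} have at
least two components. Wallis \cite{Wa} found further disconnected moduli
spaces using a topological invariant of $G_2$-structures. Nordstr\"om
\cite[\S8]{No} found a manifold with at least three components, and to our
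knowledge this bound has not been improved. The extra-twisted connected sums
in \cite{CGN,No} use only involutions. Goette and Nordstr\"om \cite{GN}
allowed cyclic groups of higher order and obtained many more values of
$\bar\nu$. They did not determine the torsion in $H^4$ or the divisibility of
$p_1$, so their examples could not be compared up to diffeomorphism.

Let $M_{77}$ be the closed $2$-connected $7$-manifold for which
$H^4\cong\Z^{77}$ and $p_1$ is four times a primitive class. It is unique up
to diffeomorphism, see Theorem \ref{thm:class}.

\begin{Thm}\label{ThmMain}
The manifold $M_{77}$ carries metrics with holonomy $G_2$ for which
\[
|\bar\nu|=0,\ 18,\ 24,\ 30,\ 36,\ 40,\ 48,\ 52,\ 56,\ 68 .
\]
Its moduli space of holonomy $G_2$ metrics therefore has at least ten
connected components.
\end{Thm}

The values $0$, $36$ and $48$ come from constructions of the kind used by
Nordstr\"om, whose example also has $b_3=77$. We include them so that all ten
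diffeomorphism types are verified here. The other seven values are the new
ones.

\begin{Cor}\label{CorMain}
The moduli space of torsion-free $G_2$-structures on $M_{77}$ has at least
$19$ components. There are at least three classes of $G_2$-structures on
$M_{77}$, modulo homotopy, diffeomorphism and sign, over each of which the
moduli space of metrics is disconnected.
\end{Cor}

Theorem \ref{ThmMain} rests on the following result, whose notation is
explained in Section \ref{sec:xtcs}. A building block has an order $k$, an
invariant Betti number $\beta$, and a linear form $\gamma$ that records its
second Chern class. A gluing datum consists essentially of two integers
$r_\pm$ and embeddings $\iota_\pm$ of the rescaled polarising lattices in one
unimodular lattice.

\begin{Thm}\label{ThmGlue}
Let $M$ be the extra-twisted connected sum of two blocks that realise a gluing
datum of rank $s$. Then $M$ is $2$-connected, $H^4(M)$ is torsion-free, and
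\[
b_3(M)=23-s+\beta_++\beta_-,\qquad
\bar\nu(M)=3(s-2)-24\Bigl(\frac{r_+}{k_+}+\frac{r_-}{k_-}\Bigr).
\]
The greatest integer dividing $\frac12p_1(M)$ divides $24$, and it divides
$\gamma_+(x_+)+\gamma_-(x_-)$ whenever $\iota_+x_+=\iota_-x_-$.
\end{Thm}

For $k_\pm\le2$, the integral topology of extra-twisted connected sums was
worked out in \cite{No}, and our Mayer--Vietoris argument follows that model.
The formula for $\bar\nu$ is deduced from \cite{GN}, which also treats the
Betti numbers. What is new in Theorem \ref{ThmGlue} is the integral
information for $k_\pm\ge3$.

For Question \ref{Q2}, coclosed $G_2$-structures are too flexible to see the
components, because they satisfy an $h$-principle \cite[Theorem 1.8]{CN}.
Donaldson and Segal \cite{DS} introduced an open condition on coclosed
structures, called taming, which all torsion-free structures satisfy
(Definition \ref{def:tamed}).

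\begin{Thm}\label{ThmTame}
If two torsion-free $G_2$-structures on a closed $7$-manifold are joined by a
path of tamed $G_2$-structures, then they have the same $\bar\nu$-invariant.
\end{Thm}

Thus no two of the ten metrics can be joined through tamed structures, even
after applying a diffeomorphism. The same conclusion holds for the homotopic
pair in \cite[Theorem 5]{CGN}, which can be joined through coclosed
structures. Our method says nothing about the following question.

\begin{Qstn}
Is the number of components of the $G_2$ moduli space bounded independently of
the manifold?
\end{Qstn}

Section \ref{sec:nu} recalls the invariant $\bar\nu$ and proves Theorem
\ref{ThmTame}. Section \ref{sec:xtcs} sets up the gluing. The ten metrics are
constructed in Section \ref{sec:ex}, assuming Theorem \ref{ThmGlue}, whose
proof occupies Sections \ref{sec:top} and \ref{sec:eta}.

Homology and cohomology have integer coefficients unless stated otherwise. For
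a lattice $U$, we write $U(k)$ for the same group with the form multiplied by
$k$. A lattice is \emph{hyperbolic} if its signature is $(1,n)$, and a
\emph{root} is a vector of square $-2$. The lattice $I_{1,n}$ has an
orthogonal basis $h,e_1,\dots,e_n$ with $h^2=1$ and $e_i^2=-1$. The even
unimodular lattices of signatures $(1,1)$ and $(3,19)$ are denoted by $\Hyp$
and $L$.

\section{The extended \texorpdfstring{$\nu$}{nu}-invariant}\label{sec:nu}

\subsection{Definition and classification results}

Let $\varphi$ be a $G_2$-structure on a closed connected $7$-manifold $M$. Let
$D$ and $B$ be the spin Dirac operator and the odd signature operator of its
metric. If $\varphi$ is torsion-free, then
\[
\bar\nu(\varphi)=3\eta(B)-24\eta(D)\in\Z .
\]
By \cite[\S1.2]{CGN}, this number is invariant under diffeomorphisms and under
deformations through torsion-free structures. It changes sign with the
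orientation, so $\bar\nu(-\varphi)=-\bar\nu(\varphi)$. Hence $|\bar\nu|$ is a
locally constant function on the moduli space of holonomy $G_2$ metrics. If
$b_1(M)=0$, then the homotopy invariant $\nu\in\Z/48$ of \cite{CN} equals
$\bar\nu+24$.

Write $p_M$ for the spin characteristic class, so that $p_1(M)=2p_M$. When
$H^4(M)$ is torsion-free, let $d(M)$ be the greatest integer dividing $p_M$.
It is even, because $p_M$ reduces mod $2$ to the fourth Wu class, which
vanishes in dimension $7$. We need the following special case of results of
Wilkens and of Crowley and Nordstr\"om.

\begin{thm}[{see \cite[Theorem 3.1 and Proposition 3.2]{CGN}}]\label{thm:class}
Closed $2$-connected $7$-manifolds with torsion-free $H^4$ and $d=2$ are
classified up to diffeomorphism by $b_3$. On such a manifold,
$G_2$-structures are classified up to homotopy and diffeomorphism by $\nu$.
\end{thm}

\subsection{Tamed \texorpdfstring{$G_2$}{G2}-structures}

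\begin{dfn}\label{def:tamed}
A $G_2$-structure $\varphi$ is \emph{tamed} if $\psi=*\varphi$ is closed and
there is a closed $3$-form $\tau$ such that
$\alpha\wedge\alpha\wedge\tau\ne0$ for every non-zero
$\alpha\in\Lambda^2T^*M$ with $\alpha\wedge\psi=0$.
\end{dfn}

A torsion-free structure is tamed by $\tau=\varphi$, and so is every coclosed
structure that is $C^0$-close to it. The definition includes all coclosed
structures that are tamed in the sense of \cite[\S3.2]{DS}. (The word is also
used for a positivity condition on associative planes, as in \cite{Jo}; we do
not consider that version.) The proof below uses the elliptic complex and the
energy identity of \cite{DS} in the abelian case.

\begin{proof}[Proof of Theorem \ref{ThmTame}]
Let $\varphi$ be a $G_2$-structure with unit spinor $\phi$. Identify
$\Omega^0\oplus\Omega^1$ isometrically with the real spinors by
$(f,a)\mapsto f\phi+a\cdot\phi$. Up to terms of order zero that are linear in
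$\nabla\phi$, the Dirac operator then becomes
\[
P(f,a)=\bigl(d^*a,\;df\pm*(\psi\wedge da)\bigr),
\]
with a sign fixed by conventions. If $d\psi=0$, then $P$ is self-adjoint.

Suppose that $\varphi$ is tamed by $\tau$ and that $P(f,a)=0$. Applying $d^*$
to the second component gives $\Delta f=0$, so $f$ is constant and
$\psi\wedge da=0$. The form $da\wedge da\wedge\tau$ is exact and does not
change sign. It therefore vanishes, and so $da=0$. Thus
$\dim\ker P=1+b_1(M)$.

Now let $(\varphi_t)$ be a path of tamed structures with torsion-free
endpoints. The kernel of $P_t$ has constant dimension, so $(P_t)$ has no
spectral flow. The paths $(P_t)$ and $(D_t)$ have the same endpoints, and
linear interpolation is a homotopy between them through self-adjoint elliptic
operators. Hence $(D_t)$ has no spectral flow either.

For any $G_2$-structure, put
\[
\tilde\nu=2\int_M\phi^*\Psi+3\eta(B)-24\bigl(\eta(D)+\dim\ker D\bigr),
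\]
where $\Psi$ is the Mathai--Quillen current. This is an integer, and for
torsion-free structures it equals $\bar\nu-24(1+b_1(M))$; see
\cite[Theorem 1.2 and Lemma 1.3]{CGN}. The first two terms are continuous in
$t$. The last one becomes continuous after adding $48$ times the spectral flow
of $D$ over $[0,t]$. A continuous integer is constant, so
$\tilde\nu(\varphi_0)=\tilde\nu(\varphi_1)$.
\end{proof}

\section{Extra-twisted connected sums}\label{sec:xtcs}

\subsection{Building blocks}

\begin{dfn}\label{def:block}
A \emph{block of order $k$} is a smooth projective $3$-fold $Z$ with a
morphism $f\colon Z\to\PP^1$, an action of $\Gamma=\Z/k$ that covers a
faithful action by rotations about $0$ and $\infty$, and a $\Gamma$-invariant
section $\sigma$, subject to the following conditions.
\begin{enumerate}[label=(B\arabic*)]
\item The fibre $\Sigma=f^{-1}(\infty)$ is a smooth anticanonical K3 surface,
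and $\Gamma$ fixes it pointwise.
\item The group $H^3(Z)$ is torsion-free. Restriction embeds
$H^2(Z)/\Z[\Sigma]$ as a primitive sublattice $N\subset H^2(\Sigma)$, and
$N=U(k)$ for an integral lattice $U$.
\item\label{B3} If $k>1$, then $f$ has finitely many critical points, the
fibre $\Sigma_0=f^{-1}(0)$ is smooth, no element of $\Gamma$ has isolated
fixed points, and $H^2(\Sigma_0)^\Gamma\cong U_0(k)$ for a unimodular lattice
$U_0$.
\end{enumerate}
We put
\[
\beta=\dim H^3(Z;\Q)^\Gamma,\qquad
\gamma(x)=\tfrac1k\bigl(c_2(Z)\cdot\tilde x-24\,\sigma\cdot\tilde x\bigr)
\quad\text{for }x\in U,
\]
where $\tilde x\in H^2(Z)$ is any lift of $x$. The choice of lift does not
matter, since $c_2(Z)\cdot\Sigma=24$.
\end{dfn}

\begin{rmk}\label{rmk:nik}
For $k=2$, the last requirement in \ref{B3} holds whenever the fixed locus in
$\Sigma_0$ is a connected curve. Indeed, by \cite[Theorem 4.2.2]{Ni2}, the
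invariant lattice then has discriminant group $(\Z/2)^a$ with $a$ equal to its
rank.
\end{rmk}

Let $V$ be the complement in $Z$ of a tubular neighbourhood of $\Sigma$, and
let $T=N^\perp\subset H^2(\Sigma)$. By \cite[Lemma 3.6]{CHNP}, the manifold
$V$ is simply connected and has torsion-free cohomology. Restriction to
$\Sigma$ gives $H^2(V)\cong N$ and $H^4(V)\cong H^4(\Sigma)$, and there is an
exact sequence
\begin{equation}\label{eq:H3V}
0\to H^3(Z)\to H^3(V)\to T\to0 .
\end{equation}
The group $\Gamma$ acts trivially on $N$ and on $T$.

\subsection{The gluing construction}\label{subsec:glue}

Fix orders $k_\pm$ and positive integers $r_\pm$ with
\begin{equation}\label{eq:r}
r_+r_-=k_+k_--1 .
\end{equation}
Choose a basis $\lambda_+,\lambda_-$ of the Euclidean plane $\R^2$ with
$|\lambda_\pm|^2=k_\pm/r_\pm$ and $\lambda_+\cdot\lambda_-=1$. The angle
$\thet\in(0,\frac\pi2)$ between these vectors satisfies
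$\cos^2\thet=r_+r_-/k_+k_-$. Put
\[
T^2=\R^2/(\Z\lambda_++\Z\lambda_-),\qquad
\mu_\pm=k_\pm\lambda_\mp-r_\pm\lambda_\pm .
\]
Then $\mu_\pm\perp\lambda_\pm$, and by \eqref{eq:r} the pair $\mu_+,\mu_-$ is
another basis of $H_1(T^2)$. Write $\lambda_\pm=\xi_\pm\partial_{v_\pm}$ and
$\mu_\pm=\zeta_\pm\partial_{u_\pm}$ with unit vectors $\partial_{v_\pm}$,
$\partial_{u_\pm}$ and $\xi_\pm,\zeta_\pm>0$. Then
\begin{equation}\label{eq:frames}
\partial_{v_-}=\cos\thet\,\partial_{v_+}+\sin\thet\,\partial_{u_+},\qquad
\partial_{u_-}=\sin\thet\,\partial_{v_+}-\cos\thet\,\partial_{u_+}.
\end{equation}
Since $\lambda_\mp=(\mu_\pm+r_\pm\lambda_\pm)/k_\pm$, we have
$T^2=(S^1_{\zeta_\pm}\times S^1_{\xi_\pm})/\Gamma_\pm$, where a generator of
$\Gamma_\pm$ turns the two circles through $1/k_\pm$ and $r_\pm/k_\pm$ of a
revolution. Both rotations have order $k_\pm$.

Suppose that a K3 surface $\Sigma$ has two hyper-K\"ahler triples related by
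\begin{equation}\label{eq:hk}
\omega^I_-+i\omega^J_-=e^{i\thet}(\omega^I_+-i\omega^J_+),\qquad
\omega^K_-=-\omega^K_+ .
\end{equation}
Let $\Sigma_\pm$ denote $\Sigma$ with the complex structure $I_\pm$. Suppose
that $\Sigma_\pm$ is the fibre at infinity of a block $Z_\pm$ of order
$k_\pm$, and that $[\omega^I_\pm]$ is the restriction of a K\"ahler class on
$Z_\pm$. By averaging, we can take that class to be invariant. Then
$Z_\pm\setminus\Sigma_\pm$ has an invariant asymptotically cylindrical
Calabi--Yau structure with cross-section $\Sigma\times S^1_{\zeta_\pm}$
\cite[Theorem D]{HHN}. The \emph{extra-twisted connected sum} is
\[
M=M_+\cup_XM_-,\qquad
M_\pm=(V_\pm\times S^1_{\xi_\pm})/\Gamma_\pm,\qquad X=\Sigma\times T^2 .
\]
It carries a torsion-free $G_2$-structure by \cite[Theorem 2.1]{CGN}. We have
$\pi_1M_\pm=H_1(T^2)/\Z\mu_\pm$, so $M$ is simply connected and the holonomy
is exactly $G_2$.

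\subsection{Matching inside a unimodular lattice}

Let $U_\pm$ be integral hyperbolic lattices such that $N_\pm=U_\pm(k_\pm)$ is
even and $\rk U_++\rk U_-\le11$.

\begin{dfn}\label{def:datum}
A \emph{gluing datum of rank $s$} for $U_\pm$ consists of
\begin{enumerate}
\item positive integers $r_\pm$ satisfying \eqref{eq:r};
\item a unimodular hyperbolic lattice $\Lambda$ of rank $s=\rk U_+$, and
isometric embeddings $\iota_\pm\colon U_\pm(r_\pm)\to\Lambda$ whose images
together generate $\Lambda$;
\item vectors $\kappa_\pm\in U_\pm\otimes\R$ of positive square with
$\iota_+\kappa_+=\iota_-\kappa_-$, such that $\kappa_+$ is not orthogonal to a
root of $N_+$, and the coordinates of $\kappa_-$ in a basis of $U_-$ are
linearly independent over $\Q$.
\end{enumerate}
\end{dfn}

Let $N'\subset N_+$ be the sublattice of those $x$ for which $\iota_+x$ is
orthogonal to $\iota_-U_-$. It is zero if $\rk U_-=s$. The next lemma adapts
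the matching argument of \cite[\S6]{CHNP} and \cite[\S6]{No}.

\begin{lem}\label{lem:match}
Given a gluing datum, there is a K3 surface $\Sigma$ with hyper-K\"ahler
triples satisfying \eqref{eq:hk}, and there are isometric embeddings
$N_\pm\subset H^2(\Sigma)$, with the following properties.
\begin{enumerate}
\item The sum $N_++N_-$ is direct and primitive, and
$x\cdot y=\iota_+x\cdot\iota_-y$ for $x\in N_+$ and $y\in N_-$.
\item The class $[\omega^I_\pm]$ is a positive multiple of $\kappa_\pm$.
\item $\Pic\Sigma_+=N_+$, and $\Pic\Sigma_-$ is the orthogonal sum
$N_-\oplus N'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=\iota_\pm\kappa_\pm$, and rescale so that $\kappa^2=1$. Consider
\begin{equation}\label{eq:W}
W=(\iota_+U_+\otimes\lambda_+)\oplus(\iota_-U_-\otimes\lambda_-)
\subset\Lambda\otimes\R^2 .
\end{equation}
The two summands are isometric to $N_\pm$, and the pairing between them is the
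one in (1). So $W$ is an even lattice. Its real span contains the positive
plane $\kappa\otimes\R^2$, whose orthogonal complement is negative definite.
Since $\rk W\le11$, there is a primitive embedding $W\subset L$
\cite[Theorem 1.12.4]{Ni1}. Define
\[
\omega^I_\pm=\kappa\otimes\partial_{v_\pm},\qquad
\omega^J_\pm=\kappa\otimes\partial_{u_\pm},\qquad
\omega^K_\pm=\pm\omega ,
\]
where $\omega\in W^\perp\otimes\R$ is a unit vector with
$L\cap\omega^\perp=W$. These classes satisfy \eqref{eq:hk} by
\eqref{eq:frames}.

An element of $L$ is orthogonal to $\omega^J_\pm$ and $\omega^K_\pm$ exactly
when it lies in $W$ and its component $y\in N_\mp$ satisfies
$\iota_\mp y\cdot\kappa=0$. By the independence condition on $\kappa_-$, this
equation says that $\iota_\mp y$ is orthogonal to all of $\iota_-U_-$. We
obtain the two lattices in (3). In particular, a root orthogonal to all three
classes would lie in $N_+$ and be orthogonal to $\kappa_+$, so there is none.
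The surjectivity of the period map and Yau's theorem now give a hyper-K\"ahler
K3 surface with these classes.
\end{proof}

We say that two blocks $Z_\pm$ \emph{realise} the datum if their fibres at
infinity are the surfaces $\Sigma_\pm$ of Lemma \ref{lem:match}, their
polarising lattices are the given $N_\pm\subset H^2(\Sigma)$, and $\kappa_\pm$
is the restriction of a K\"ahler class on $Z_\pm$. This is the situation of
Theorem \ref{ThmGlue}.

\section{Examples}\label{sec:ex}

\subsection{Building blocks from cyclic covers}

We begin with some standard tools. The first is a Lefschetz theorem for cyclic
covers, due to Cornalba \cite{Co} when the branch divisor is ample.

\begin{lem}\label{lem:cyclic}
Let $\pi\colon Y\to X$ be a cyclic cover of smooth projective $3$-folds,
totally branched along a smooth divisor $B$. Assume that $X\setminus B$ is
homotopy equivalent to a $3$-dimensional complex. Then $\pi$ induces
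isomorphisms on $H_i$ for $i\le2$. In particular $H^2(Y)\cong H^2(X)$, and
$H^3(Y)$ is torsion-free if $H^3(X)$ is.
\end{lem}

\begin{proof}
By duality, $H_i(Y,B)\cong H^{6-i}(Y\setminus B)$, and similarly for $X$.
These groups vanish for $i\le2$. For $i=3$, the map $\pi_*$ is the transfer
$H^3(Y\setminus B)\to H^3(X\setminus B)$. It is onto because it is onto on
cellular cochains of top degree. Now compare the long exact sequences of the
two pairs.
\end{proof}

The hypothesis holds if $X\setminus B$ is affine, or is a small resolution of
an affine variety with nodes \cite[Part II, \S1.1]{GM}. If the cover has
degree $m$ and $B\in|mA|$, then
\begin{equation}\label{eq:chern}
c(Y)=\pi^*\Bigl(c(X)\,\frac{1+A}{1+mA}\Bigr),\qquad
\chi(Y)=m\chi(X)-(m-1)\chi(B).
\end{equation}

\begin{constr}\label{con:blow}
Let $Y$ be a smooth projective $3$-fold with $H^1(Y)=0$ and $H^3(Y)$
torsion-free. Let $\Sigma\subset Y$ be a smooth anticanonical K3 surface such
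that $H^2(Y)$ restricts isomorphically onto a primitive sublattice
$N\subset H^2(\Sigma)$. Let $C\subset\Sigma$ be a smooth connected curve cut
out by a second anticanonical divisor. The blow-up $Z$ of $Y$ along $C$ is
then a block of order $1$, with an exceptional fibre as the section $\sigma$;
compare \cite{CHNP}. We have
\[
H^3(Z)=H^3(Y)\oplus H^1(C),\qquad
c_2(Z)\cdot x=c_2(Y)\cdot x+C\cdot x,\qquad \sigma\cdot x=0
\]
for $x\in H^2(Y)$. Since $Z\subset Y\times\PP^1$, the restriction to $\Sigma$
of a K\"ahler class on $Y$ is also the restriction of a K\"ahler class on $Z$.
A group that acts on $Y$ and fixes $\Sigma$ pointwise acts on $Z$ and
preserves $\sigma$.
\end{constr}

We use the following results of Saint-Donat \cite{SD}. Let $H$ be a primitive
nef class on a K3 surface with $H^2\in\{4,6,8\}$, and assume that no divisor
class $E$ has $E^2=0$ and $E\cdot H\in\{1,2\}$. Then $|H|$ defines a
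birational morphism onto a normal surface, which contracts exactly the
$(-2)$-curves orthogonal to $H$. The image is a quartic if $H^2=4$, and a
complete intersection of type $(2,3)$ if $H^2=6$. If $H^2=8$, there are no
roots in the Picard lattice, and $E\cdot H=3$ is excluded as well, then the
image is a complete intersection of three quadrics.

\begin{lem}\label{lem:dP}
Let $U$ be the Picard lattice of a del Pezzo surface $S_0$ of degree
$n\in\{2,\dots,8\}$. Let $\Sigma$ be a K3 surface with $\Pic\Sigma=U(2)$ and
with a K\"ahler class in the ample cone of $S_0$. Then $\Sigma$ is the double
cover of a del Pezzo surface $S$, branched along a smooth curve in $|{-2K_S}|$.
Pull-back identifies $\Pic S$ with $U$, and matches the ample cones and
canonical classes of $S$ and $S_0$.
\end{lem}

\begin{proof}
The reflection that fixes $U(2)$ and acts as $-1$ on its orthogonal complement
is integral. By the Torelli theorem, it comes from an involution of $\Sigma$.
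Its fixed locus is a connected curve of genus $n+1$
\cite[Theorem 4.2.2]{Ni2}. The quotient $S$ is a smooth rational surface, and
$\Pic S=U$ because both lattices are unimodular. The class $-K_S$ is nef and
big. A $(-2)$-curve on $S$ would split into two curves exchanged by the
involution, which is impossible because the involution acts trivially on
$\Pic\Sigma$. So $S$ is del Pezzo.

The ample cone of a del Pezzo surface is a chamber of the positive cone for
the hyperplanes orthogonal to vectors of square $-1$, and this chamber
determines the canonical class. The chambers of $S$ and $S_0$ contain a common
class, so they agree.
\end{proof}

Table \ref{tab:blocks} lists the blocks that we need, apart from three in
Subsection \ref{subsec:high}. Multiples of $\Hyp$ have a basis $D_1,D_2$ of
isotropic vectors, and we write $e$ for $e_1$ in $I_{1,1}$. The lattice and
cone of $\mathcal A_n$ are the Picard lattice and ample cone of a del Pezzo
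surface of degree $n$, which for $n=8$ is $\PP^1\times\PP^1$.

These constructions are not new in kind. Blocks made from non-symplectic
involutions and from double covers appear in \cite{No}, where $\mathcal D$ is
Example 3.31. Cyclic covers of higher degree are used in \cite{GN}. We give
proofs because we need \ref{B3}, and because we need to know exactly which K3
surfaces occur.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|l|l}
 & k & U & \beta & \gamma & \text{cone}\\ \hline
\mathcal A_n\ (n=2,4,6) & 2 & I_{1,9-n} & 6n &
  x\mapsto 3(3h-\sum e_i)\cdot x & \text{ample cone}\\
\mathcal A_8 & 2 & \Hyp & 48 & D_1\mapsto6,\ D_2\mapsto6 &
  x_1D_1+x_2D_2,\ \ x_1,x_2>0\\
\mathcal B_3 & 3 & \Hyp & 8 & D_1\mapsto4,\ D_2\mapsto6 &
  x_1D_1+x_2D_2,\ \ x_1>x_2>0\\
\mathcal B_1 & 1 & \Hyp(3) & 44 & D_1\mapsto12,\ D_2\mapsto18 &
  x_1D_1+x_2D_2,\ \ x_1>x_2>0\\
\mathcal C & 2 & \Hyp(2) & 12 & D_1\mapsto6,\ D_2\mapsto10 &
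  x_1D_1+x_2D_2,\ \ x_1>x_2>0\\
\mathcal D & 2 & I_{1,1} & 44 & h\mapsto13,\ e\mapsto1 &
  x_1h-x_2e,\ \ x_1>x_2>0\\
\mathcal E & 1 & I_{1,1}(2) & 48 & h\mapsto18,\ e\mapsto6 &
  x_1h-x_2e,\ \ x_1>x_2>0
\end{array}
\]
\caption{Building blocks}\label{tab:blocks}
\end{table}

\begin{prop}\label{prop:blocks}
Fix a row of Table \ref{tab:blocks}. Let $\Sigma$ be a K3 surface with
$\Pic\Sigma=U(k)$ and with a K\"ahler class $\kappa$ in the given cone. Then
$\Sigma$ is the fibre at infinity of a block with the invariants in that row,
and $\kappa$ is the restriction of a K\"ahler class on the block.
\end{prop}

\begin{proof}
\emph{Type $\mathcal A_n$.}
By Lemma \ref{lem:dP}, the surface $\Sigma$ is a double cover $w^2=g$ of a del
Pezzo surface $S$. The bundle $-2K_S$ is very ample. Choose a general second
section $g'$, so that $g$ and $g'$ span a Lefschetz pencil. Let $Z$ be the
double cover of $\PP^1\times S$ given by
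\[
w^2=t^2g+g' .
\]
Its branch divisor $B$ is smooth and ample. The function $f=t$ has finitely
many critical points, and its fibre $F$ is anticanonical by \eqref{eq:chern}.
Lemma \ref{lem:cyclic} gives (B2), and K\"ahler classes pull back from
$\PP^1\times S$.

The involution $(t,w)\mapsto(-t,-w)$ fixes $\Sigma$ and the connected curve
$\{t=w=g'=0\}$. A common zero of $g$ and $g'$ gives an invariant section. So
$Z$ is a block of order $2$ by Remark \ref{rmk:nik}. Formula \eqref{eq:chern}
with $A=F-K_S$ gives $c_2(Z)\cdot x=-6K_S\cdot x$ for $x\in\Pic S$, which is
the stated value of $2\gamma$.

The surface $B$ is a double cover of the blow-up of $S$ in $4n$ points,
branched along two curves of genus $n+1$. Hence $\chi(B)=24+10n$ and
$\chi(Z)=24-14n$. The fixed locus has Euler characteristic $24-2n$, so
$\chi(Z/\Gamma)=24-8n$. Since $b_2(Z/\Gamma)=11-n$, we get $\beta=6n$.

\smallskip
\emph{Types $\mathcal B_3$, $\mathcal B_1$ and $\mathcal C$.}
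Here $\Pic\Sigma$ is $\Hyp(3)$ or $\Hyp(4)$. It has no roots, so $D_1$ and
$D_2$ define elliptic pencils. The class $H=D_1+D_2$ embeds $\Sigma$ as a
complete intersection of type $(2,3)$ or $(2,2,2)$, respectively. The four
products of sections of $D_1$ and $D_2$ are linearly independent, because
$H^0(D_2-D_1)=0$. They have no common zero. So one of the quadrics is
$q_1=z_0z_3-z_1z_2$, and its vertex misses $\Sigma$.

Let $Q$ be the small resolution of $\{q_1=0\}\subset\PP^4$ on which $D_1$ is
the fibre of a $\PP^2$-bundle over $\PP^1$. Its nef cone is spanned by $D_1$
and $H$, and
\[
-K_Q=3H,\qquad H^2D_1=H^2D_2=1,\qquad c_2(Q)D_1=3,\qquad c_2(Q)D_2=5 .
\]
In the first case, put $X=Q$ and $k=3$.

In the second case, let $q_2$ be a general quadric containing $\Sigma$. It
meets the vertex line of $q_1$ in two distinct points. By Bertini's theorem,
$\{q_1=q_2=0\}$ is smooth away from these points. After a change of the last
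two coordinates, $q_2=z_5^2-q(z_0,\dots,z_4)$. Put $k=2$, and let $X$ be the
double cover of $Q$ branched along the smooth quartic del Pezzo surface
$\{q=0\}$. Then $H^2(X)=H^2(Q)$ by Lemma \ref{lem:cyclic}. By
\eqref{eq:chern}, we have $b_3(X)=2$, and $c_2(X)$ is the pull-back of
$c_2(Q)-H^2$.

In both cases $-K_X=kH$, and $\Sigma=\{g=0\}$ is a member of $|kH|$ that
misses the curves contracted by $H$. Let $Y=\{w^k=g\}$ be the cyclic cover of
$X$, with covering group $\Gamma$. Let $\ell$ be a general linear form. By
Lemma \ref{lem:cyclic}, we can apply Construction \ref{con:blow} to $Y$ and
the curve $C=\{w=\ell=0\}$, with $f=\ell/w$.

The fibre $\Sigma_0$ is the cyclic cover of the smooth surface
$\{\ell=0\}\subset X$ branched along $C$, and its fixed locus is $C$. For
$k=3$ the quotient is a quadric. The invariant lattice then has rank $2$ and
contains the primitive sublattice $\Hyp(3)$, so it equals $\Hyp(3)$. For $k=2$
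we use Remark \ref{rmk:nik}.

The members of the pencil are smooth along $C$. A curve of critical points of
$f$ would therefore miss $\Sigma$, and so it would be contracted by $H$ to a
node. This requires the differential of $g/\ell^k$ to vanish at that node,
which does not happen for general $\ell$. So \ref{B3} holds.

By \eqref{eq:chern}, $c_2(Y)$ is the pull-back of $c_2(X)$. Hence
\[
\gamma(x)=\bigl(c_2(X)+H^2\bigr)\cdot x,\qquad \beta=b_3(X)+b_1(C),
\]
with the product taken on $X$. The curve $C$ has genus $4$ or $5$, and we
obtain the rows $\mathcal B_3$ and $\mathcal C$. The block $\mathcal B_1$ is
$\mathcal B_3$ with the action forgotten. This multiplies $\gamma$ by $3$.
Also $\chi(Y)=18-48$, so $b_3(Y)=36$ and $\beta=36+8$.

\smallskip
\emph{Type $\mathcal D$.}
By Lemma \ref{lem:dP}, the surface $\Sigma$ is a double cover of the blow-up
of $\PP^2$ in a point $p$. It is branched along the smooth proper transform of
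a sextic $f_6(z_0,z_1,z_2)$ with multiplicity two at $p$. Regard $\PP^2$ as
the plane $\{z=0\}$ in $\PP^3$. Let $X$ be the blow-up of $\PP^3$ in $p$, with
exceptional divisor $E$. Let $\ell(z_0,z_1,z_2)$ be a general linear form
vanishing at $p$. For general forms $f_4$, $f_2$, $f_0$ in $z_0,z_1,z_2$,
consider the proper transform $B\subset X$ of
\[
f_6+z^2f_4+z^4f_2+z^6f_0=0 .
\]
It lies in the ample class $6h-2E$. The base locus of this linear system is
the smooth branch curve, so by Bertini's theorem $B$ is smooth and meets the
proper transform of $\{\ell=0\}$ transversally. Moreover, $B$ contains no line
through $p$. Indeed, those in $\{z=0\}$ are excluded because $f_6$ is
irreducible, and the others form a two-parameter family and each imposes five
conditions on $f_4$.

Let $Y$ be the double cover of $X$ branched along $B$. Then $-K_Y=h-E$. Apply
Construction \ref{con:blow} to $\Sigma=\{z=0\}$ and the elliptic curve
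$C=\{z=\ell=0\}$. A curve of critical points would miss $C$, so it would lie
over a line through $p$ contained in $B$. There is no such line.

The map $z\mapsto-z$ lifts to an involution of $Y$ that fixes $\Sigma$. This
lift exchanges the two points over each of the two isolated fixed points in
$X$. So the fixed locus in $\Sigma_0$ is $C$, and \ref{B3} holds. We have
$\chi(Y)=12-108$, hence $\chi(Y/\Gamma)=-36$ and $\beta=42+2$. Finally
$c_2(Y)h=24$, $c_2(Y)E=0$ and $Ch=CE=2$, which gives $\gamma$.

\smallskip
\emph{Type $\mathcal E$.}
The surface $\Sigma$ is the same as for $\mathcal D$. Embed the blown-up plane
in $\PP^1\times\PP^2$ as a divisor of bidegree $(1,1)$, so that $h-e$ and $h$
are the restrictions of the two hyperplane classes. The branch curve is cut
out by a form of bidegree $(2,4)$, and a general such form defines a smooth
surface $B$. Let $Y$ be the double cover branched along $B$. It is a Fano
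$3$-fold that contains $\Sigma$ as an anticanonical divisor, so Construction
\ref{con:blow} applies. Here $\chi(B)=46$, so $b_3(Y)=40$, and $C$ has genus
$4$. On the two hyperplane classes, $c_2(Y)$ takes the values $10$ and $14$,
and $C$ takes the values $2$ and $4$. Thus $\beta=48$, $\gamma(h-e)=12$ and
$\gamma(h)=18$.
\end{proof}

\subsection{Gluing data of rank two}

\begin{ex}\label{ex:rank2}
Table \ref{tab:data} describes six gluing data of rank $2$. The columns
$\iota_\pm$ give the images of the bases $D_1,D_2$ or $h,e$. In the third row
$\Lambda=I_{1,1}$. In the other rows $\Lambda=\Hyp$, with isotropic basis
$a,b$ and $a\cdot b=1$.

\begin{table}[ht]
\[
\begin{array}{cc|c|l|l|l|c|c}
Z_+ & Z_- & r_+,r_- & \iota_+ & \iota_- & x_+,\ x_- &
\gamma_++\gamma_- & \bar\nu\\ \hline
\mathcal C & \mathcal B_1 & 1,1 & a,\ 2b & 3a,\ b & D_2,\ 2D_2 & 46 & -36\\
\mathcal B_3 & \mathcal E & 2,1 & a,\ 2b & a+b,\ b-a & 2D_1+D_2,\ 2h & 50 & -40\\
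\mathcal D & \mathcal C & 1,3 & h,\ e & h-e,\ 3h+3e & 4h+2e,\ D_1+D_2 & 70 & -48\\
\mathcal B_3 & \mathcal A_8 & 5,1 & a,\ 5b & a,\ b & D_1,\ D_1 & 10 & -52\\
\mathcal B_3 & \mathcal E & 1,2 & a,\ b & a+2b,\ 2b-a & D_1+2D_2,\ h & 34 & -56\\
\mathcal B_3 & \mathcal A_8 & 1,5 & a,\ b & a,\ 5b & D_1,\ D_1 & 10 & -68
\end{array}
\]
\caption{Gluing data of rank two}\label{tab:data}
\end{table}

In each row, $\iota_\pm$ is an isometric embedding of $U_\pm(r_\pm)$, and the
two images generate $\Lambda$. Every cone of rank two in Table
\ref{tab:blocks} has the isotropic vector $D_1$ or $h-e$ on its boundary, and
contains all vectors of positive square sufficiently near it. In each row,
$\iota_+$ and $\iota_-$ send these boundary vectors to the same ray. We can
therefore choose $\kappa_\pm$ in the two cones as in Definition
\ref{def:datum}. Since $N'=0$, Lemma \ref{lem:match} gives
$\Pic\Sigma_\pm=N_\pm$. By Proposition \ref{prop:blocks}, each datum is
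realised.

In every row $\beta_++\beta_-=56$, so $b_3=77$ by Theorem \ref{ThmGlue}. The
table lists a pair with $\iota_+x_+=\iota_-x_-$. The greatest common divisor
of $24$ and $\gamma_+(x_+)+\gamma_-(x_-)$ is always $2$, so $d=2$. The last
column also follows from Theorem \ref{ThmGlue}.
\end{ex}

\subsection{Gluing data of higher rank}\label{subsec:high}

In the next three examples, $Z_+$ has type $\mathcal A_n$ and $k_-=r_\pm=1$,
so that $\thet=\frac\pi4$. We take $\Lambda=U_+=I_{1,9-n}$ and
$\iota_+=\mathrm{id}$, and we specify $N_-=U_-$ as a sublattice of $\Lambda$.
We will choose $\kappa_-$ in the ample cone of the del Pezzo surface, so that
Proposition \ref{prop:blocks} provides $Z_+$.

The block $Z_-$ is obtained as follows. The lattice $N_-$ has a basis
$H,C_1,\dots,C_m$ with $H^2=4$, and
\[
\kappa_-=H-\sum\eps_iC_i
\]
for small $\eps_i>0$. We take $1,\eps_1,\dots,\eps_m$ linearly independent
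over $\Q$. The lattice $\Pic\Sigma_-=N_-\oplus N'$ does not depend on the
$\eps_i$, and the walls orthogonal to its roots are locally finite. So $H$ is
nef if the $\eps_i$ are small enough.

In each example we check that $|H|$ maps $\Sigma_-$ onto a quartic, and that
the $C_i$ are represented by disjoint smooth curves. Each $C_i$ is either
contracted to a node, or embedded as a curve cut out by quadrics, and there are
no other singularities. Let $Y$ be the blow-up of $\PP^3$ in these nodes and
curves, with exceptional divisors $E_i$. Then $\Sigma_-\subset Y$ is
anticanonical, and $H^2(Y)$ restricts isomorphically to $N_-$. The systems
$|2H-E_i|$ are free of base points, and together with $|H|$ they embed $Y$ in
a product of projective spaces. Hence $H-\sum\eps_iE_i$ is a K\"ahler class as
soon as $\sum\eps_i<\frac12$.

We also check that $|{-K_Y}|$ has no base points and that $(-K_Y)^3>0$. Then
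Construction \ref{con:blow} gives a block $Z_-$ that realises the datum, with
\[
\beta_-=b_3(Y)+(-K_Y)^3+2 .
\]
If the blown-up curves have total degree $\delta$, then
$\gamma_-(H)=(6+\delta)+(16-\delta)=22$. If $C_i$ is contracted to a node,
then $\gamma_-(C_i)=0+4$.

\begin{ex}\label{ex:18}
Let $n=2$, so that $s=8$, and put
\[
H=3h-e_1-\dots-e_5,\qquad C_1=e_6+e_7,\qquad C_2=e_6-e_7 .
\]
The class $\kappa_-=H-(\eps_1+\eps_2)e_6-(\eps_1-\eps_2)e_7$ is ample if
$\eps_1>\eps_2$.

The orthogonal complement of $N_-$ in $\Lambda$ is even, because $H$ is
characteristic in $I_{1,5}$. So all squares in $N'$ are divisible by $4$. Thus
$H\cdot\Pic\Sigma_-=4\Z$, and the only roots orthogonal to $H$ are $\pm C_1$
and $\pm C_2$. Since $\kappa_-\cdot C_i>0$, the image of $\Sigma_-$ is a
quartic with two nodes, and $C_1,C_2$ are the exceptional curves. The class
$-K_Y=2(H-E_1)+2(H-E_2)$ is free of base points and has degree $48$. Hence
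$\beta_-=50$, and Theorem \ref{ThmGlue} gives
\[
b_3=23-8+12+50=77,\qquad \bar\nu=-18 .
\]
Since $\gamma_+(H)+\gamma_-(H)=12+22=34$, we have $d=2$.
\end{ex}

\begin{ex}\label{ex:24}
Let $n=4$, so that $s=6$, and put
\[
H=3h-e_1-\dots-e_5,\qquad C_1=2(h-e_1).
\]
The class $H$ is ample on the del Pezzo surface, and hence so is $\kappa_-$.

We have $H\cdot C_1=4$ and $C_1^2=0$. As in Example \ref{ex:18}, all squares
in $N'$ are divisible by $4$. So $\Pic\Sigma_-$ has no roots, and
$H\cdot\Pic\Sigma_-=4\Z$. Thus $\Sigma_-$ is a smooth quartic. The class $C_1$
is primitive in $\Pic\Sigma_-$, so it is represented by a smooth elliptic
curve of degree $4$, which is an intersection of two quadrics. The class
$-K_Y=2H+(2H-E_1)$ is free of base points and has degree $32$. Hence
$\beta_-=2+34$, and
\[
b_3=23-6+24+36=77,\qquad \bar\nu=-24 .
\]
Again $\gamma_+(H)+\gamma_-(H)=34$, so $d=2$.
\end{ex}

\begin{ex}\label{ex:30}
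Let $n=6$, so that $s=4$, and put
\[
H=2h,\qquad C_1=h+e_1-e_2+e_3,\qquad C_2=h+e_1-e_2-e_3,\qquad C_3=e_1+e_2 .
\]
The $C_i$ are pairwise orthogonal roots, of degrees $2$, $2$ and $0$ with
respect to $H$. The class $\kappa_-$ is ample if $\eps_1>\eps_2$ and
$\eps_3>\eps_1+\eps_2$. Here $N'=0$, and
\[
N_-=\bigl\{\,a_0h+\textstyle\sum a_ie_i\bigm|
a_3\equiv a_0 \bmod 2,\ \ a_1-a_2\equiv2a_0\bmod4\,\bigr\}.
\]
So all degrees are even, every class of degree $2$ has square at most $-2$,
and the only roots of degree $0$ are $\pm C_3$. Thus the image of $\Sigma_-$
is a quartic with a single node $p$, whose exceptional curve is $C_3$.

Let $R$ be one of the classes $C_i$ and $H-C_i$, for $i=1,2$. It is a root of
degree $2$ orthogonal to $C_3$, so it is effective. As there are no lines,
$R=R'+jC_3$ for an irreducible curve $R'$. Now $R'^2=-2-2j^2$ forces $j=0$.
Hence $C_1$ and $C_2$ are disjoint smooth conics. The plane of $C_i$ cuts out
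$C_i$ and the irreducible curve $H-C_i$, so it does not contain $p$. It
follows that $C_i\cup\{p\}$ is cut out by quadrics. Therefore
\[
-K_Y=(2H-E_1-E_3)+(2H-E_2-E_3)
\]
is free of base points. Its degree is $(4H-C_1-C_2-2C_3)^2=20$, so
$\beta_-=22$ and
\[
b_3=23-4+36+22=77,\qquad \bar\nu=-30 .
\]
Since $\gamma_+(C_3)+\gamma_-(C_3)=6+4=10$, we have $d=2$.
\end{ex}

The last metric is an ordinary twisted connected sum.

\begin{ex}\label{ex:0}
Apply Construction \ref{con:blow} to Fano $3$-folds of Picard rank one, index
one, and degrees $12$ and $14$. The two blocks have $b_3=14+14$ and
$b_3=10+16$. Their second Chern classes take the value $24$ on the fibre, and
the values $36$ and $38$ on the pull-back of $-K_Y$.

By \cite{CHNP}, any two families of Fano $3$-folds of Picard rank one have a
perpendicular matching for which the twisted connected sum is $2$-connected
with torsion-free $H^4$. Moreover $b_3=23+b_3(Z_+)+b_3(Z_-)$, and $d$ is the
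greatest integer dividing both classes $c_2(Z_\pm)$. Here this gives $b_3=77$
and $d=2$. Finally $\bar\nu=0$ by \cite[Corollary 3]{CGN}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The ten manifolds in Examples \ref{ex:rank2}--\ref{ex:0} are $2$-connected,
with $H^4\cong\Z^{77}$ and $d=2$. By Theorem \ref{thm:class}, they are all
diffeomorphic to $M_{77}$. The locally constant function $|\bar\nu|$ takes the
ten stated values on them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
The structures $\pm\varphi$ of the ten metrics give $19$ values of $\bar\nu$.
The two values in each of the pairs $\{0,48\}$, $\{18,-30\}$ and $\{-40,56\}$
are congruent mod $48$. By Theorem \ref{thm:class}, the corresponding
$G_2$-structures are homotopic after a diffeomorphism, although their values
of $|\bar\nu|$ differ. The three residues $0$, $18$ and $8$ are distinct even
up to sign.
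\end{proof}

\section{The integral topology}\label{sec:top}

In this section we prove the topological statements in Theorem \ref{ThmGlue}.
We identify $H_2(\Sigma)$ and $H^2(\Sigma)$ with $L$, and we write
$n_\pm=\rk N_\pm$.

\subsection{The homology of the halves}

\begin{lem}\label{lem:half}
We have $H_2(M_\pm)\cong N_\pm^*$, and $H_3(M_\pm)$ is free of rank
$\beta_\pm+22$.
\end{lem}

\begin{proof}
We drop the subscript $\pm$ from everything except $M_\pm$. This manifold is
the mapping torus of a generator of $\Gamma$ acting on $V$. Since $H_1(V)=0$
and $\Gamma$ acts trivially on $H_2(V)=N^*$, the Wang sequence gives
$H_2(M_\pm)=N^*$ and
\[
0\to H_3(V)_\Gamma\to H_3(M_\pm)\to N^*\to0 .
\]
The rank now follows from \eqref{eq:H3V}. It remains to show that the group of
coinvariants $H_3(V)_\Gamma$ is torsion-free. This is clear for $k=1$, so let
$k>1$.

The critical points of $f$ are isolated. Hence $H_*(V,\Sigma_0)$ is a free
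abelian group $F$ concentrated in degree $3$. After choosing paths from $0$ to
the critical values, it is the direct sum of the lattices of thimbles over
these values. The group $\Gamma$ permutes the critical values freely, and we
can choose the paths equivariantly by lifting them from $\C/\Gamma$. So $F$ is
a free $\Z\Gamma$-module. With $L_0=H_2(\Sigma_0)$, we obtain exact sequences
of $\Z\Gamma$-modules
\[
0\to H_3(V)\to F\to T_0\to0,\qquad 0\to T_0\to L_0\to N^*\to0 .
\]

The norm map of $L_0$ is $k$ times the orthogonal projection to
$L_0^\Gamma\otimes\Q$. Since $L_0$ is unimodular, the image of this projection
is the dual lattice of $L_0^\Gamma$, which is $\frac1kL_0^\Gamma$ by \ref{B3}.
Thus the Tate cohomology group $\hat H^0(\Gamma,L_0)$ vanishes. So does
$\hat H^{-1}(\Gamma,N^*)$, because $N^*$ is torsion-free with trivial action.
The second sequence gives $\hat H^0(\Gamma,T_0)=0$, and then
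$H_1(\Gamma,T_0)=0$ by periodicity. The first sequence now shows that
$H_3(V)_\Gamma$ injects into the free abelian group $F_\Gamma$.
\end{proof}

Put $A=H_3(X)=L\lambda_+\oplus L\lambda_-$, and let $K_\pm\subset A$ be the
kernel of the map to $H_3(M_\pm)$. It has rank $22$ by duality, and it is
primitive by Lemma \ref{lem:half}. It contains $T_\pm\lambda_\pm$, because
$T_\pm$ maps to zero in $H_2(V_\pm)$. It contains $N_\pm\mu_\pm$, because a
$4$-cycle in $Z_\pm$ dual to $\tilde x$ meets $V_\pm$ in a chain with boundary
$\pm x\times S^1_{\zeta_\pm}$. So $K_\pm$ is the primitive closure of
$N_\pm\mu_\pm\oplus T_\pm\lambda_\pm$.

Substitute $\mu_\pm=k_\pm\lambda_\mp-r_\pm\lambda_\pm$, and note that
$\iota_\pm$ multiplies the form of $N_\pm$ by $r_\pm/k_\pm$. We find
\begin{equation}\label{eq:K}
K_\pm=\bigl\{\,x\lambda_\mp+y\lambda_\pm\bigm|
x\in N_\pm,\ y\in L,\ \ y\cdot x'=-\iota_\pm x\cdot\iota_\pm x'
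\text{ for all }x'\in N_\pm\,\bigr\}.
\end{equation}
Every $x\in N_\pm$ occurs here, because $L\to N_\pm^*$ is onto.

\subsection{The homology of the sum}

\begin{prop}\label{prop:hom}
The manifold $M$ is $2$-connected, and $H^4(M)\cong H_3(M)$ is free of rank
$23-s+\beta_++\beta_-$.
\end{prop}

\begin{proof}
We use the Mayer--Vietoris sequence. The map
$H_1(X)\to H_1(M_+)\oplus H_1(M_-)$ is an isomorphism, because $\mu_+,\mu_-$
is a basis of $H_1(X)$. The map $H_2(X)=L\oplus\Z\to N_+^*\oplus N_-^*$ is
onto, because $N_+\oplus N_-$ is primitive in $L$. So $H_2(M)=0$, and
\[
H_3(M)\cong\Z^{23-n_+-n_-}\oplus G,\qquad
G=\coker\bigl(A\to H_3(M_+)\oplus H_3(M_-)\bigr).
\]
There is an exact sequence
\[
0\to A/(K_++K_-)\to G\to
\bigl(H_3(M_+)/\im A\bigr)\oplus\bigl(H_3(M_-)/\im A\bigr)\to0 .
\]
The group $H_3(M_\pm)/\im A$ embeds in $H_3(M_\pm,X)\cong H^4(M_\pm)$, whose
torsion is isomorphic to that of $H_3(M_\pm)$. By Lemma \ref{lem:half}, it is
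therefore free of rank $\beta_\pm$.

The quotient of $A$ by $T_+\lambda_+\oplus T_-\lambda_-$ is
$U_+^*\oplus U_-^*$. Define
\[
j\colon U_+\oplus U_-\to\Lambda,\qquad j(x_+,x_-)=\iota_+x_+-\iota_-x_- .
\]
By \eqref{eq:K} and Lemma \ref{lem:match}(1), an element of $K_+$ with
$x=x_+$ maps to $-j^*j(x_+,0)$. Similarly, an element of $K_-$ with $x=x_-$
maps to $-j^*j(0,x_-)$. Hence $A/(K_++K_-)=\coker j^*j$. Now $j$ is onto and
$\Lambda$ is unimodular, so the image of $j^*j$ is a direct summand of rank
$s$. The cokernel is thus free of rank $n_++n_--s$. Adding up the ranks
completes the proof.
\end{proof}

\subsection{The spin characteristic class}

\begin{prop}\label{prop:p}
The number $d(M)$ divides $24$. If $\iota_+x_+=\iota_-x_-$, then it also
divides $\gamma_+(x_+)+\gamma_-(x_-)$.
\end{prop}

\begin{proof}
The K3 surface $\Sigma\subset M$ has trivial normal bundle, so
$p_M[\Sigma]=-24$. This proves the first claim.

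Choose equivariant product neighbourhoods $\Sigma\times\Delta$ of $\Sigma$ in
$Z_\pm$ in which $\sigma_\pm=\{\mathrm{pt}\}\times\Delta$. After an isotopy,
the point is the same on both sides. The solid tori
$((\sigma_\pm\cap V_\pm)\times S^1_{\xi_\pm})/\Gamma_\pm$ then join to form a
closed $3$-manifold in $M$. Let $u\in H^4(M)$ be its Poincar\'e dual, with
$u[\Sigma]=1$. It suffices to find a class in $H_4(M)$ on which $p_M+24u$
takes the value $\pm(\gamma_+(x_+)+\gamma_-(x_-))$.

Choose invariant metrics on $Z_\pm$ that are products on $\Sigma\times\Delta$,
with the same metric on $\Sigma$, and cylindrical near $\partial\Delta$.
Choose invariant Thom forms for $\sigma_\pm$ that are pulled back from the
same form on $\Sigma$ over $\Delta$. Add half the Pontrjagin form to $24$
times the Thom form. Over $\Delta$, the sum is the pull-back of a $4$-form on
$\Sigma$ with integral zero, and hence is exact. Subtract the differential of a
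cut-off primitive, using the same primitive on both sides.

The result is a closed invariant form $\Theta_\pm$ on $Z_\pm$ that vanishes on
$\Sigma\times\Delta$. Since $c_1(Z_\pm)^2=0$, it represents
$-c_2(Z_\pm)+24[\sigma_\pm]$, so
\[
[\Theta_\pm]\cdot\tilde x=-k_\pm\gamma_\pm(x).
\]
The pull-backs of $\Theta_\pm$ to $V_\pm\times S^1_{\xi_\pm}$ descend to
$M_\pm$. Together they form a closed form on $M$ that represents $p_M+24u$.

The group $H^4(V_\pm)$ is detected by $\Sigma$, so $\Theta_\pm=d\theta_\pm$ on
$V_\pm$ for an invariant $3$-form $\theta_\pm$. We regard $\theta_\pm$ as a
form on $M_\pm$. Its restriction to $X$ is closed. It integrates to zero over
$L\lambda_\pm$, because it is pulled back from $V_\pm$. By Stokes' theorem,
\[
\int_{x\mu_\pm}\theta_\pm=\epsilon\,k_\pm\gamma_\pm(x)
\qquad\text{for }x\in N_\pm .
\]
The sign $\epsilon$ is the same on both sides, since $\mu_+$ and $\mu_-$ are
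each oriented by the complex structure of the corresponding block.

Now suppose that $\iota_+x_+=\iota_-x_-$. By \eqref{eq:K}, the class
\[
y=x_+\lambda_--x_-\lambda_+
\]
lies in $K_+\cap K_-$. A cycle representing $y$ bounds in both halves, and the
difference of the two chains is a class $z\in H_4(M)$. Rationally, $y$ equals
$x_+\mu_+/k_+$ modulo $L\lambda_+$, and it equals $-x_-\mu_-/k_-$ modulo
$L\lambda_-$. Therefore
\[
(p_M+24u)(z)=\int_y(\theta_+-\theta_-)
=\epsilon\bigl(\gamma_+(x_+)+\gamma_-(x_-)\bigr).\qedhere
\]
\end{proof}

\section{The value of the extended \texorpdfstring{$\nu$}{nu}-invariant}
\label{sec:eta}

\subsection{The gluing formula}

Let $A_\pm$ be the reflection of $L\otimes\R$ that fixes $N_\pm$ and acts as
$-1$ on $T_\pm$. Let $\alpha_1,\dots,\alpha_{19}\in(-\pi,\pi]$ be the
arguments of the eigenvalues of $A_+A_-$ on the anti-self-dual part. Put
$\rho=\pi-2\thet$. For $\thet<\frac\pi2$, the integer of
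\cite[Definition 2.5]{CGN} is
\[
m_\rho=\#\{\,j\mid\alpha_j\in\{2\thet,\pi\}\,\}
+2\,\#\{\,j\mid2\thet<\alpha_j<\pi\,\}-1 .
\]
Let $\mathcal L(\tau)=\frac{\pi i\tau}{12}+\sum_{n\ge1}\log(1-e^{2\pi in\tau})$
be the logarithm of the Dedekind eta function.

\begin{thm}[{\cite[Theorem 1]{CGN}, \cite[Theorem 1]{GN}}]\label{thm:GN}
Suppose that $\Gamma_\pm$ is generated by an element that turns
$S^1_{\zeta_\pm}$ and $S^1_{\xi_\pm}$ through $1/k_\pm$ and
$\eps^*_\pm/k_\pm$ of a revolution, and that no element of $\Gamma_\pm$ has
isolated fixed points on $V_\pm$. Then
\[
\bar\nu(M)=3m_\rho-72\,\frac\rho\pi
-\sum_\pm\Bigl(\frac{288}\pi\Im\mathcal L(\tau_\pm)
+24\,\frac{\eps_\pm^*}{k_\pm}\Bigr),\qquad
\tau_\pm=\frac{i\,\zeta_\pm/\xi_\pm-\eps^*_\pm}{k_\pm}.
\]
\end{thm}

\subsection{A proof of Theorem \ref{ThmGlue}}

\begin{proof}
By Propositions \ref{prop:hom} and \ref{prop:p}, only the formula for
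$\bar\nu$ remains to be proved. Theorem \ref{thm:GN} applies by \ref{B3}, with
$\eps^*_\pm=r_\pm$.

From $k_\pm\lambda_\mp=r_\pm\lambda_\pm+\mu_\pm$ we read off that
\[
-\bar\tau_\pm=\frac{r_\pm+i\,\zeta_\pm/\xi_\pm}{k_\pm}
=\frac{\xi_\mp}{\xi_\pm}\,e^{i\thet}.
\]
So if $z=-\bar\tau_+$, then $\arg z=\thet$ and $\tau_-=-1/z$. We have
$\mathcal L(-\bar z)=\overline{\mathcal L(z)}$ and
$\mathcal L(-1/z)=\mathcal L(z)+\frac12\log(z/i)$. Hence
\[
\Im\mathcal L(\tau_+)+\Im\mathcal L(\tau_-)
=\frac12\Bigl(\thet-\frac\pi2\Bigr)=-\frac\rho4 .
\]
The terms involving $\rho/\pi$ cancel, and we are left with
\[
\bar\nu(M)=3m_\rho-24\Bigl(\frac{r_+}{k_+}+\frac{r_-}{k_-}\Bigr).
\]
This cancellation is a simple case of \cite[Theorem 2]{GN}.

To find $m_\rho$, let $R\subset\Lambda\otimes\R$ be the span of $\iota_-U_-$.
It is hyperbolic of dimension $n_-$. Since $\iota_+U_+$ has full rank,
\eqref{eq:W} gives an orthogonal decomposition
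\[
L\otimes\R=(R\otimes\R^2)\oplus(R^\perp\otimes\lambda_+)
\oplus(W^\perp\otimes\R).
\]
On the first summand, $A_\pm$ acts by reflecting $\R^2$ in $\lambda_\pm$, so
$A_+A_-$ is a rotation through $2\thet$. On the second summand, which is
negative definite, $A_+A_-=-1$. On the third, $A_+A_-=1$. Thus the angles
$2\thet$ and $-2\thet$ each occur $n_--1$ times among the $\alpha_j$, the
angle $\pi$ occurs $s-n_-$ times, and the remaining angles are zero. Therefore
$m_\rho=s-2$.
\end{proof}

\begin{rmk}
As a check, glue two blocks of type $\mathcal D$ with $(r_+,r_-)=(1,3)$,
$\iota_+=\mathrm{id}$, $\iota_-h=2h-e$ and $\iota_-e=h-2e$. Theorem
\ref{ThmGlue} gives $b_3=109$ and $\bar\nu=-48$. It also gives $d=2$, because
$\gamma_+(2h-e)+\gamma_-(h)=38$. These are the invariants of the example used
to prove \cite[Theorem 5]{CGN}.
\end{rmk}

\end{document}
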